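\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fu}{{\mathfrak u}}
\DeclareMathOperator{\Lie}{Lie}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rems}[equation]{Remarks}

\title[The quasi-state criterion for $G$-centres]
{The quasi-state criterion for $G$-centres:\\ a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bate, Martin and R\"ohrle used quasi-states to characterize the convex polyhedral subsets of finite type in the spherical building of a semisimple group $G$ that have a $G$-centre.
We give a short proof of their theorem.
The centre comes from a shortest vector in a union of polyhedra, and the quasi-state comes from a subspace of the Lie algebra of $G$.
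The proof shows that the quasi-state can be taken to be admissible everywhere, and it extends to all closed convex subsets of the real building.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper concerns the existence of centres for a convex subset $\Sigma$ of the spherical building of a semisimple algebraic group $G$.
A $G$-centre is a point of $\Sigma$ fixed by the setwise stabilizer of $\Sigma$ in $G$.
The strong form of Tits' Centre Conjecture predicts such a point whenever $\Sigma$ is closed and some point of $\Sigma$ has no opposite in $\Sigma$.
For subcomplexes this was confirmed by M\"uhlherr and Tits \cite{MT}, Leeb and Ramos-Cuevas \cite{LRC}, and Ramos-Cuevas \cite{RC}.
For the subsets attached to unstable points in Geometric Invariant Theory it follows from work of Kempf \cite{kempf} and Rousseau \cite{rousseau}.
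See \cite[Sec.~7]{edifices} for a more recent discussion.

The principal theorem of Bate, Martin and R\"ohrle in \cite{BMR} treats subsets $\Sigma$ that are polyhedral and of finite type.
It says that $\Sigma$ has a $G$-centre exactly when there is a suitable quasi-state $\Upsilon$, a generalization of a state in the sense of Kempf \cite[Thm.~4.5]{BMR}.
To obtain a centre from $\Upsilon$, they first encode $\Sigma$ in a second quasi-state $\Xi$.
This requires the notion of quasi-admissibility, results on unions and averages of quasi-states, and a bounded, equivariant choice of inequalities defining $\Sigma$ \cite[Lem.~3.8--Cor.~3.14]{BMR}.
They then extend Kempf's theory of optimal classes to the pair $(\Xi,\Upsilon)$, quoting his convexity lemma, and transfer the outcome to the building \cite[Thms.~3.23 and 4.2]{BMR}.
To obtain $\Upsilon$ from a centre, they define it torus by torus, determine its stabilizer, and locate its local maxima in order to check admissibility there.
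This formalism is carried over to other ground fields in \cite{BHMR}.

Our purpose is to prove the same theorem, Theorem \ref{thm:main} below, without this apparatus.
There are two changes.
First, $\Sigma$ need not be encoded at all.
Intersecting the cone over $\Sigma$ with the half-spaces given by $\Upsilon$ yields one polyhedron for each maximal torus, and a shortest vector in the union of these polyhedra gives a centre.
No choices are involved, so nothing has to be averaged, and $\Xi$, quasi-admissibility and the structure theory of optimal classes all drop out.
Second, we take $\Upsilon$ to be the set of weights occurring in a subspace of $\Lie(G)$ determined by the centre.
This quasi-state is admissible everywhere, so its local maxima need not be located.
Apart from the construction of the building, we use only the textbook facts (F1) and (F2) of Section \ref{sub:cochar}.

Each change also strengthens the theorem.
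The second shows that Kempf's original notion of admissibility suffices for the criterion.
The first lets us treat every closed convex subset of the real building (Theorem \ref{thm:closed}), although such a subset need not be defined by any quasi-state $\Xi$.

The tools themselves are classical.
The reduction to finitely many optimization problems, and the comparison of two optimal cocharacters in a common torus, are Kempf's \cite[Sec.~2]{kempf}, and both are used in \cite{BMR}.
The building-theoretic point of view is Rousseau's \cite{rousseau}.
Minimizing the norm where a numerical function is at least $1$ is Hesselink's normalization \cite{He}.
The state attached to a vector is due to Kempf \cite[Lem.~3.2]{kempf}, and its version for subsets appears in \cite[Sec.~5]{BMR}, where it serves for applications of the criterion.
What we add is the observation that these tools, applied directly, prove the whole criterion.

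Section \ref{sec:prelims} fixes notation.
In Section \ref{sec:opt} we pass from a quasi-state to a centre, and in Section \ref{sec:centres} we go in the other direction and complete the proof.
Section \ref{sec:ext} deals with closed convex subsets.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Basic notation}
We follow the notation of \cite{BMR}.
Let $G$ be a semisimple algebraic group over an algebraically closed field, acting on its Lie algebra $\fg$ by the adjoint representation.
The letter $K$ denotes $\QQ$ or $\RR$, and $S$ and $T$ always denote maximal tori of $G$.
We write $Y_T$ and $X_T$ for the cocharacter and character groups of $T$, and $Y_T(K)$ and $X_T(K)$ for their tensor products with $K$.
Conjugation by $g\in G$ induces linear maps $\lambda\mapsto g\cdot\lambda$ and $\chi\mapsto g_!\chi$ from these spaces to the corresponding spaces for $gTg^{-1}$, preserving the natural pairing $\langle\ ,\ \rangle$.
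The set of roots is $\Psi(G,T)$, and $U_\alpha$ is the root group of $\alpha\in\Psi(G,T)$.

\subsection{Cocharacters and parabolic subgroups}
\label{sub:cochar}
For $\lambda\in Y_T(\RR)$, the torus $T$ and the $U_\alpha$ with $\langle\lambda,\alpha\rangle\geq0$ generate a parabolic subgroup $P_\lambda$.
Using only the roots with $\langle\lambda,\alpha\rangle=0$ gives its Levi subgroup $L_\lambda$.
The $G$-set $Y(K)$ is the union of the spaces $Y_T(K)$, with $\lambda$ and $x\cdot\lambda$ identified for $x\in L_\lambda$.
We fix a \emph{norm} $\|\ \|$ on $Y(\RR)$.
This is a $G$-invariant function whose restriction to each $Y_T(\RR)$ is the Euclidean norm of an inner product $(\ ,\ )$ that is integer-valued on $Y_T$.

We need the following facts \cite[21.3, 27.2, 28.3]{Hum}.
\begin{itemize}
\item[(F1)] Two parabolic subgroups of $G$ always share a maximal torus of $G$, and the maximal tori of a parabolic subgroup $P$ are $P$-conjugate.
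\item[(F2)] If $\fg_\chi$ denotes the $\chi$-weight space of $T$ on $\fg$, then $U_\alpha\cdot\fg_\chi\subseteq\sum_{n\geq0}\fg_{\chi+n\alpha}$.
\end{itemize}

\subsection{Spherical buildings and centres}
The \emph{spherical building} $\Delta(K)$ is the quotient of $Y(K)\setminus\{0\}$ in which $\lambda$ is identified with $a(x\cdot\lambda)$ for all $x\in P_\lambda$ and all positive $a\in K$.
The quotient map $\zeta$ is $G$-equivariant, and the stabilizer of $\zeta(\lambda)$ is $P_\lambda$; see \cite[Ch.~2, \S2]{mumford} and \cite{rousseau}.

\begin{defn}
Given $\Sigma\subseteq\Delta(K)$, we always write
\[
C:=\zeta^{-1}(\Sigma)\cup\{0\},\qquad C_T:=C\cap Y_T(K).
\]
\begin{itemize}
\item[(i)] $\Sigma$ is \emph{convex} if each cone $C_T$ is convex. Equivalently, $\Sigma$ contains the geodesic joining any two of its points that are not opposite.
\item[(ii)] $\Sigma$ is \emph{polyhedral} if each $C_T$ is defined by finitely many inequalities $\langle\lambda,\beta\rangle\geq0$ with $\beta\in X_T(K)$.
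\item[(iii)] $\Sigma$ is \emph{of finite type} if, for each $T$, only finitely many cones $g\cdot C_{g^{-1}Tg}$ occur as $g$ ranges over $G$.
\item[(iv)] A \emph{$G$-centre} of $\Sigma$ is a point of $\Sigma$ fixed by $N_G(\Sigma):=\{g\in G\mid g\cdot\Sigma=\Sigma\}$.
\end{itemize}
\end{defn}

\subsection{Polyhedra}
The next lemma is well known (cf.\ \cite[Lem.~2.3]{kempf}).
It allows us to handle $K=\QQ$ and $K=\RR$ together.

\begin{lem}
\label{lem:poly}
Suppose a non-empty subset of $Y_T(K)$ is defined by finitely many inequalities $\langle\lambda,\beta_i\rangle\geq b_i$, where $\beta_i\in X_T(K)$ and $b_i\in K$.
Then it contains a shortest vector.
\end{lem}

\begin{proof}
The real solutions form a non-empty closed set, so there is a shortest real solution $\lambda$.
Let $I$ be the set of $i$ with $\langle\lambda,\beta_i\rangle=b_i$, and let $E\subseteq Y_T(\RR)$ be the common kernel of the $\beta_i$ for $i\in I$.
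If $\nu\in E$, then $\lambda+t\nu$ is a solution for small $|t|$, so $(\lambda,\nu)=0$.
The conditions $\lambda\in E^\perp$ and $\langle\lambda,\beta_i\rangle=b_i$ for $i\in I$ form a linear system defined over $K$.
Its real solution is unique, because $E\cap E^\perp=0$.
Hence $\lambda\in Y_T(K)$.
\end{proof}

\section{Quasi-states and shortest vectors}
\label{sec:opt}

We first recall the terms that occur in the criterion \cite[Defs.~3.1, 3.2 and 3.21]{BMR}.

\begin{defn}
A \emph{$K$-quasi-state} $\Upsilon$ consists of a finite set $\Upsilon(T)\subseteq X_T(K)$, possibly empty, for each $T$.
It is \emph{integral} if $\Upsilon(T)\subseteq X_T$ for all $T$.
The group $G$ acts on quasi-states by $(g_*\Upsilon)(T):=g_!\Upsilon(g^{-1}Tg)$, and $C_G(\Upsilon)$ denotes the stabilizer of $\Upsilon$.
For $\lambda\in Y_T(\RR)$ put
\[
\mu(\Upsilon,T,\lambda):=\min_{\chi\in\Upsilon(T)}\langle\lambda,\chi\rangle,
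\qquad\text{where }\min\varnothing=\infty.
\]
\begin{itemize}
\item[(i)] $\Upsilon$ is \emph{bounded} if $\bigcup_{g\in G}(g_*\Upsilon)(T)$ is finite for each $T$.
\item[(ii)] $\Upsilon$ is \emph{admissible at} $\lambda\in Y(\RR)$ if $\mu(\Upsilon,xTx^{-1},x\cdot\lambda)=\mu(\Upsilon,T,\lambda)$ whenever $\lambda\in Y_T(\RR)$ and $x\in P_\lambda$.
\item[(iii)] A point $\lambda$ is a \emph{local maximum of $\Upsilon$ on $C$} if, for some $T$, the function $\nu\mapsto\mu(\Upsilon,T,\nu)/\|\nu\|$ on $C_T\setminus\{0\}$ attains its maximum at $\lambda$, and this maximum is finite and positive.
\end{itemize}
\end{defn}

For a convex subset $\Sigma$ of $\Delta(K)$ and a $K$-quasi-state $\Upsilon$, set
\[
Q_T:=\{\lambda\in C_T\mid 1\leq\mu(\Upsilon,T,\lambda)<\infty\},
\qquad Q:=\bigcup_TQ_T,
\qquad m:=\inf_{\lambda\in Q}\|\lambda\|.
\]
If $\Upsilon(T)$ is empty, then so is $Q_T$.
Otherwise $Q_T$ is cut out of $C_T$ by the inequalities $\langle\lambda,\chi\rangle\geq1$ for $\chi\in\Upsilon(T)$.
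Thus $Q_T$ is convex and does not contain $0$.
Rescaling shows that $Q_T$ is non-empty as soon as $\mu(\Upsilon,T,\cdot)$ takes a finite positive value on $C_T$.

\begin{lem}
\label{lem:short}
Let $\Sigma\subseteq\Delta(K)$ be convex and let $\Upsilon$ be a $K$-quasi-state.
\begin{itemize}
\item[(i)] Any shortest vector of $Q_T$ is a local maximum of $\Upsilon$ on $C$.
\item[(ii)] Suppose $\Upsilon$ is admissible at its local maxima on $C$.
For $i=1,2$, let $\lambda_i$ be a shortest vector of $Q_{T_i}$.
Then some $Q_S$ contains vectors $\nu_1,\nu_2$ such that $\zeta(\nu_i)=\zeta(\lambda_i)$ and
\begin{equation}
\label{eqn:par}
\|\nu_1-\nu_2\|^2\leq2\|\lambda_1\|^2+2\|\lambda_2\|^2-4m^2.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
(i). Let $\lambda$ be shortest in $Q_T$.
If $\nu\in C_T$ and $a:=\mu(\Upsilon,T,\nu)$ is positive, then $a\in K$ and $\nu/a\in Q_T$.
Therefore $a/\|\nu\|\leq1/\|\lambda\|\leq\mu(\Upsilon,T,\lambda)/\|\lambda\|$.

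(ii). By (F1), there are $S\subseteq P_{\lambda_1}\cap P_{\lambda_2}$ and $x_i\in P_{\lambda_i}$ with $x_iT_ix_i^{-1}=S$.
Put $\nu_i:=x_i\cdot\lambda_i$.
Then $\|\nu_i\|=\|\lambda_i\|$ and $\zeta(\nu_i)=\zeta(\lambda_i)$, so $\nu_i\in C_S$.
By (i), $\Upsilon$ is admissible at $\lambda_i$, so $\mu(\Upsilon,S,\nu_i)=\mu(\Upsilon,T_i,\lambda_i)$.
Hence $\nu_1$, $\nu_2$ and their midpoint lie in $Q_S$.
This gives $\|\nu_1+\nu_2\|\geq2m$, and \eqref{eqn:par} follows from the parallelogram law.
\end{proof}

\begin{thm}
\label{thm:opt}
Let $\Sigma\subseteq\Delta(K)$ be convex, polyhedral and of finite type.
Let $\Upsilon$ be a bounded $K$-quasi-state that has local maxima on $C$ and is admissible at each of them.
Then $Q$ has shortest vectors, and $\zeta$ maps them all to the same point $c\in\Sigma$.
This point is fixed by $N_G(\Sigma)\cap C_G(\Upsilon)$.
\end{thm}

\begin{proof}
Since there is a local maximum, $Q$ is non-empty.
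By Lemma \ref{lem:poly}, every non-empty $Q_T$ has a shortest vector.
For any $T$ and any $g\in G$ we have
\begin{equation}
\label{eqn:move}
g\cdot Q_{g^{-1}Tg}=\{\lambda\in g\cdot C_{g^{-1}Tg}\mid 1\leq\mu(g_*\Upsilon,T,\lambda)<\infty\}.
\end{equation}
For fixed $T$, only finitely many sets occur on the right, because $\Sigma$ is of finite type and $\Upsilon$ is bounded.
Every maximal torus has the form $g^{-1}Tg$, and the norm is $G$-invariant, so $m$ is attained on $Q$.

If $\lambda_1,\lambda_2\in Q$ have norm $m$, then the right-hand side of \eqref{eqn:par} vanishes, so $\zeta(\lambda_1)=\zeta(\lambda_2)$.
Finally, \eqref{eqn:move} shows that $N_G(\Sigma)\cap C_G(\Upsilon)$ stabilizes $Q$.
This group therefore permutes the shortest vectors of $Q$ and fixes their common image.
\end{proof}

\section{The adjoint representation and $G$-centres}
\label{sec:centres}

For a subspace $\fu$ of $\fg$, let $\Upsilon_\fu(T)$ be the set of $\chi\in\Psi(G,T)\cup\{0\}$ such that $\fu$ has non-zero projection to the summand $\fg_\chi$ of $\fg=\bigoplus_\chi\fg_\chi$.
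For $\lambda\in Y_T(\RR)$ and $r\in\RR$, put
\[
F(T,\lambda,r):=\bigoplus_{\langle\lambda,\chi\rangle\geq r}\fg_\chi.
\]
The following lemma is Kempf's observation \cite[Lem.~3.2]{kempf}, with a subspace in place of a vector.

\begin{lem}
\label{lem:adj}
Each $F(T,\lambda,r)$ is $P_\lambda$-stable.
For any subspace $\fu$ of $\fg$, the integral quasi-state $\Upsilon_\fu$ is bounded, admissible at every point of $Y(\RR)$, and fixed by the stabilizer of $\fu$.
\end{lem}

\begin{proof}
By (F2), the generators of $P_\lambda$ stabilize $F(T,\lambda,r)$.
Any $g\in G$ carries the $\chi$-weight space of $T$ to the $g_!\chi$-weight space of $gTg^{-1}$, so $g_*\Upsilon_\fu=\Upsilon_{g\cdot\fu}$.
Thus the stabilizer of $\fu$ fixes $\Upsilon_\fu$, and all the sets $(g_*\Upsilon_\fu)(T)$ lie in the finite set $\Psi(G,T)\cup\{0\}$.
By definition,
\[
\mu(\Upsilon_\fu,T,\lambda)\geq r\iff\fu\subseteq F(T,\lambda,r).
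\]
For $x\in P_\lambda$ we have $F(xTx^{-1},x\cdot\lambda,r)=x\cdot F(T,\lambda,r)=F(T,\lambda,r)$ for all $r$, and admissibility at $\lambda$ follows.
\end{proof}

We can now prove the criterion.
The equivalence below is \cite[Thm.~4.5]{BMR}, and the last sentence is an addition.

\begin{thm}
\label{thm:main}
Let $\Sigma\subseteq\Delta(K)$ be convex, polyhedral and of finite type, and put $C=\zeta^{-1}(\Sigma)\cup\{0\}$.
The following are equivalent:
\begin{itemize}
\item[(i)] $\Sigma$ has a $G$-centre;
\item[(ii)] some bounded integral quasi-state $\Upsilon$ with $N_G(\Sigma)\subseteq C_G(\Upsilon)$ has local maxima on $C$ and is admissible at each of them.
\end{itemize}
When these conditions hold, $\Upsilon$ can be chosen to be admissible at every point of $Y(\RR)$.
\end{thm}

\begin{proof}
If (ii) holds, then the point $c$ of Theorem \ref{thm:opt} is a $G$-centre.

Conversely, let $\zeta(\lambda)$ be a $G$-centre, where $0\neq\lambda\in C_T$.
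Then $N_G(\Sigma)\subseteq P_\lambda$.
As $G$ is semisimple, some root $\alpha$ is positive on $\lambda$, and after rescaling $\lambda$ we may assume that $\langle\lambda,\alpha\rangle\geq1$.
Put $\fu:=F(T,\lambda,1)\neq0$ and $\Upsilon:=\Upsilon_\fu$.
By Lemma \ref{lem:adj}, $\Upsilon$ is bounded, integral, admissible everywhere and fixed by $P_\lambda$, hence by $N_G(\Sigma)$.
The choice of $\fu$ gives $\lambda\in Q_T$.
So $Q_T$ has a shortest vector by Lemma \ref{lem:poly}, and this is a local maximum by Lemma \ref{lem:short}(i).
\end{proof}

\begin{rems}
(i). When $K=\QQ$, the optimization in \cite{BMR} is carried out on the closures of the cones $C_T$ in $Y_T(\RR)$.
Theorem \ref{thm:main} holds equally if local maxima are taken on these closures.
Indeed, by continuity, a local maximum on $C_T$ remains one on the closure.
If there is a local maximum on the closure, then $\mu(\Upsilon,T,\cdot)$ is finite and positive somewhere on $C_T$, so there is one on $C_T$ by Lemmas \ref{lem:poly} and \ref{lem:short}(i).
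Thus condition (ii) for the closures implies condition (ii) as stated, and the everywhere admissible quasi-state constructed above satisfies both.

(ii). The quasi-state built in \cite{BMR} from a centre $\zeta(\lambda)$ is empty on the tori not contained in $P_\lambda$.
It need not be admissible everywhere, and this is given in \cite[Rem.~4.6(ii)]{BMR} as a reason for introducing admissibility at a point.
Theorem \ref{thm:main} shows that the two notions of admissibility detect exactly the same subsets $\Sigma$.
\end{rems}

\section{Extension to closed convex subsets}
\label{sec:ext}

Lemmas \ref{lem:short} and \ref{lem:adj} do not require $\Sigma$ to be polyhedral or of finite type.
Over $\RR$ we can therefore replace both hypotheses by closedness, which is the hypothesis of the strong Centre Conjecture.
We use one more standard fact: $\Delta(\RR)$ carries a complete $G$-invariant metric $d$ such that $d(\zeta(\lambda),\zeta(\nu))=\|\lambda-\nu\|$ for unit vectors $\lambda,\nu$ in any $Y_T(\RR)$ \cite[Prop.~2.3]{rousseau}.
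The argument is modelled on the usual construction of nearest points in Hilbert and CAT(0) spaces; for the CAT(0) geometry of vector buildings in a related setting, see \cite{cornut}.

\begin{thm}
\label{thm:closed}
The conclusions of Theorem \ref{thm:main} hold for every closed convex subset $\Sigma$ of $\Delta(\RR)$.
\end{thm}

\begin{proof}
Each $Q_T$ is closed, so it has a shortest vector if it is non-empty.
With this in place of Lemma \ref{lem:poly}, the construction of $\Upsilon$ from a centre is unchanged.

Now assume (ii), so that $m<\infty$.
Since $\Upsilon$ is bounded, there is $b>0$ such that $\langle\lambda,\chi\rangle\leq b\|\lambda\|$ for all $T$, all $\lambda\in Y_T(\RR)$ and all $\chi\in\Upsilon(T)$.
Hence $m\geq1/b>0$.
Let $\Lambda$ be the set of vectors that are shortest in some $Q_T$.
It is $N_G(\Sigma)$-stable by \eqref{eqn:move}.
For $\nu_1,\nu_2\in Q_S$ we have
\[
\|\nu_1-\nu_2\|^2
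=(\|\nu_1\|-\|\nu_2\|)^2+\|\nu_1\|\,\|\nu_2\|\,d(\zeta(\nu_1),\zeta(\nu_2))^2
\geq m^2\,d(\zeta(\nu_1),\zeta(\nu_2))^2.
\]
So Lemma \ref{lem:short}(ii) gives
\begin{equation}
\label{eqn:cauchy}
m^2\,d(\zeta(\lambda),\zeta(\lambda'))^2\leq2\|\lambda\|^2+2\|\lambda'\|^2-4m^2
\qquad\text{for all }\lambda,\lambda'\in\Lambda.
\end{equation}
Choose $\lambda_n\in\Lambda$ with $\|\lambda_n\|\to m$.
By \eqref{eqn:cauchy}, the points $\zeta(\lambda_n)$ form a Cauchy sequence, and its limit $c$ lies in $\Sigma$.
For $g\in N_G(\Sigma)$, apply \eqref{eqn:cauchy} to $\lambda_n$ and $g\cdot\lambda_n$ and let $n\to\infty$.
This yields $g\cdot c=c$, so $c$ is a $G$-centre.
\end{proof}

\end{document}
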